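# Pinching spheres by time change: a short proof of Zhou's theorem on Ricci limit spaces with infinite bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Zhou recently showed that every complete manifold $X$ of dimension $k\ge 6$ with $\mathrm{Ric}>\lambda$ is Gromov–Hausdorff close to a $k$-rectifiable space that is nowhere a manifold and is a limit of metrics with $\mathrm{Ric}>\lambda$ on the fixed manifold $X\times S^2$. We give a short self-contained proof, which also covers $k=5$. The local construction consists of three applications of one curvature identity.

## 1. Introduction

A noncollapsed Ricci limit space is a topological manifold on a dense open set [CC]. A collapsed limit is rectifiable of a well-defined dimension [CN1]. If that dimension is two, the limit is a surface, possibly with boundary [BD]. On the other hand, Hupp, Naber and Wang [HNW] constructed four-dimensional collapsed limits that are nowhere manifolds, and Zhou [Z1] did so in every dimension at least three.

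In these examples the approximating manifolds have unbounded topology, and [HNW, Question 1.1] asks whether this is necessary. Zhou [Z2] showed that it is not, by proving the following theorem for $k\ge6$.

**Theorem.** *Let $(X,h)$ be a complete connected Riemannian manifold without boundary, of dimension $k\geq5$, with $\mathrm{Ric}_h>\lambda$ for some $\lambda\in\mathbb R$. For every $\epsilon>0$ there is a complete metric space $(X_\epsilon,d_\epsilon)$ with the following properties.*

*(i) $d_{GH}(X,X_\epsilon)\le\epsilon$.*

*(ii) $X_\epsilon$ is $k$-rectifiable.*

*(iii) There are complete smooth metrics $g_j$ on $X\times S^2$ with $\mathrm{Ric}_{g_j}>\lambda$ and $(X\times S^2,g_j)\xrightarrow{GH}(X_\epsilon,d_\epsilon)$.*

*(iv) For every nonempty open $U\subset X_\epsilon$ there are infinitely many maps $S^3\to U$ whose classes in $H_3(X_\epsilon;\mathbb Z)$ are linearly independent. Hence the image of $H_3(U;\mathbb Z)\to H_3(X_\epsilon;\mathbb Z)$ is infinitely generated, and $U$ is not a topological manifold.*

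We prove (ii) in a strong form. Outside a set of Hausdorff dimension zero, $X_\epsilon$ is covered by countably many compact sets that are bi-Lipschitz to subsets of $\mathbb R^k$. Moreover, the renormalized limit measure is absolutely continuous with respect to $\mathcal H^k$, so rectifiability holds for that measure too.

**What is new.** The proof is new, and so is the case $k=5$. The only earlier proof I know is that of [Z2]. It uses:

- Perelman's docking station, neck and gluing lemma [P], as developed by Burdick [Bu];
- an isotopy of Ricci-positive metrics, together with the Colding–Naber deformation of cone links [CN2];
- two warped-product constructions from [HNW].

None of these is needed here. The only curvature facts we quote are the textbook formulas for conformal changes and warped products [Be, 1.159 and 9.106].

**Method and credit.** As in [Z2], we create a 3-cycle by pinching the boundary of an embedded 3-disc to a point. As in [HNW], we work with a very small warped $S^2$ factor, implant a model in a cone, and iterate. We regard the small factor as a Bakry–Émery weight (compare [L]).

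The new idea is to treat the sphere being pinched as a *second* weight. One identity, Lemma 2, then does three jobs:

1. It creates a cone with positive weighted Ricci curvature near any given point.
2. Inside this cone it makes an embedded 2-sphere thin, by trading one weight against the other.
3. It pinches the thin sphere, by the same lemma as in the first job, applied two dimensions lower.

The identity is a two-weight version of the formula for a time change [S, HS]. Taking the time change to be the logarithm of a supersolution is a device also used in [CMT].

## 2. Two formulas

All metrics and functions in Sections 2–4 are smooth. Products of 1-forms are symmetric products, with $\xi^2=\xi\otimes\xi$. We write $\Delta=\operatorname{tr}\nabla^2$, and $\Delta_0$ for the Euclidean Laplacian.

A **triple** $P=(h,f,a)$ on an $n$-manifold $N$ consists of a Riemannian metric and two positive functions. Put $F=\log f$ and $A=\log a$, and define
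$$
\mathrm{Ric}(P)=\mathrm{Ric}_h-2\frac{\nabla^2f}{f}-2\frac{\nabla^2a}{a},\qquad
Lu=\Delta u+2\langle dF+dA,du\rangle,\qquad
\mu_P=f^2a^2\,\mathrm{vol}_h .
$$
We write $\mathrm{Ric}(P)>\lambda$ for the pointwise inequality $\mathrm{Ric}(P)>\lambda h$. Multiplying $h$, $f$, $a$ by positive constants does not change the tensor $\mathrm{Ric}(P)$.

A **pair** $(h,f)$ is the triple $(h,f,1)$. The **lift** of a triple $P$ is the pair $\hat P=(h+a^2g_{S^2},f)$ on $N\times S^2$.

**Lemma 1.** *We have*
$$
\mathrm{Ric}(\hat P)=\mathrm{Ric}(P)+(a^{-2}-LA)\,a^2g_{S^2},\tag{1}
$$
*and the operators $L$ of $P$ and $\hat P$ agree on functions on $N$. Consequently, if $\mathrm{Ric}(P)>\lambda$, $a\le C$ and $a^2LA\le C$, then the lift of $(h,cf,\delta a)$ has $\mathrm{Ric}>\lambda$ for all $c>0$ and $0<\delta\le\delta_0(C,\lambda)$.*

*Proof.* For $\hat h=h+a^2g_{S^2}$ and a function $u$ on $N$, the warped product formulas are
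$$
\mathrm{Ric}_{\hat h}=\mathrm{Ric}_h-2\frac{\nabla^2a}{a}+(1-a\Delta a-|da|^2)g_{S^2},\qquad
\hat\nabla^2u=\nabla^2u+a\langle da,du\rangle g_{S^2}.
$$
Since $a^2LA=a\Delta a+|da|^2+2a\langle da,dF\rangle$, the first two claims follow. By (1), the last claim only requires $1-\delta^2a^2LA>\lambda\delta^2a^2$. ∎

Call real numbers $(b,\alpha,\beta)$ **exponents** in dimension $n$ if
$$
(n-2)b=2\alpha+2\beta .
$$
Given exponents and a function $w$, set
$$
P[w]=(e^{2bw}h,\ e^{-\alpha w}f,\ e^{-\beta w}a),\qquad q=(n-2)b^2+2\alpha^2+2\beta^2 .
$$
The relation between the exponents makes the full Hessian of $w$ cancel from the curvature.

**Lemma 2.** *The operator of $P[w]$ is $e^{-2bw}L$, and*
$$
\mathrm{Ric}(P[w])=\mathrm{Ric}(P)-b\,(Lw)\,h-q\,dw^2+4\,dw\,\big((b+\alpha)dF+(b+\beta)dA\big).\tag{2}
$$

*Proof.* Put $H=2F+2A$ and $\varphi=bw$. Then $\mathrm{Ric}(P)=\mathrm{Ric}_h-\nabla^2H-2dF^2-2dA^2$. The deformation replaces $h$ by $\tilde h=e^{2\varphi}h$ and $H$ by $\tilde H=H-(n-2)\varphi$. The conformal change formulas are
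$$
\begin{aligned}
\mathrm{Ric}_{\tilde h}&=\mathrm{Ric}_h-(n-2)(\nabla^2\varphi-d\varphi^2)-\big(\Delta\varphi+(n-2)|d\varphi|^2\big)h,\\
\tilde\nabla^2u&=\nabla^2u-2\,d\varphi\,du+\langle d\varphi,du\rangle h .
\end{aligned}
$$
They give
$$
\mathrm{Ric}_{\tilde h}-\tilde\nabla^2\tilde H=\mathrm{Ric}_h-\nabla^2H-(L\varphi)h-(n-2)\,d\varphi^2+2\,d\varphi\,dH .
$$
The term $-2dF^2-2dA^2$ changes by $4\,dw(\alpha\,dF+\beta\,dA)-2(\alpha^2+\beta^2)dw^2$. Adding these gives (2).

Tracing the Hessian formula gives $\tilde\Delta u=e^{-2\varphi}(\Delta u+(n-2)\langle d\varphi,du\rangle)$. Hence the new operator is $e^{-2\varphi}L$. ∎

### Sizes and pinching

The **size** $|\Omega|_P$ of a compact connected smooth domain $\Omega$ is its intrinsic diameter plus $\mu_P(\Omega)$. Let $d_P$ denote the distance function of the metric of $P$.

Let $M$ be a connected manifold, possibly with boundary. If two pairs on $M$ agree outside $\Omega$, then
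$$
\|P-P'\|:=\sup_{M\times M}|d_P-d_{P'}|+|\mu_P-\mu_{P'}|(M)\ \le\ |\Omega|_P+|\Omega|_{P'}.\tag{3}
$$
To compare the distances, replace the part of a curve between its first and last points in $\Omega$ by a shortest curve inside $\Omega$ for the other metric.

Consider a family of pairs $P_\tau$, defined for all small $\tau>0$. We say that it **pinches** disjoint embedded 2-spheres $\Sigma_1,\dots,\Sigma_j$ if there are compact tubular neighbourhoods $T_{i,\tau}$, decreasing to $\Sigma_i$ as $\tau\downarrow0$, such that

- $P_\sigma=P_\tau$ outside $\bigcup_iT_{i,\tau}$ whenever $\sigma\le\tau$;
- $\sup_{\sigma\le\tau}|T_{i,\tau}|_{P_\sigma}\to0$ as $\tau\to0$, for each $i$.

Applying (3) to one tube at a time shows that such a family is Cauchy for $\|\cdot\|$ as $\tau\to0$.

## 3. Inserting a smoothed pole

**Lemma 3.** *Let $P$ be a triple on an $n$-manifold with $\mathrm{Ric}(P)>\lambda$, and let $x$ be normal coordinates centred at a point $p$. Fix exponents with*
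$$
0<b<1,\qquad \alpha,\beta\ge0,\qquad 0<s:=q/b<n-2 .
$$
*For every sufficiently small $R>0$ there are $\eta>0$ and functions $w_\tau\geq0$ $(0<\tau<R/2)$, supported in $\{|x|<R\}$, such that $\mathrm{Ric}(P[w_\tau])>\lambda$ and the following hold.*

*(a) $w_\sigma=w_\tau$ outside $\{|x|<\tau\}$ for $\sigma\le\tau$, and $e^{sw_\tau}=1+\eta|x|^{-s}$ on $\{\tau\le|x|\le R/2\}$.*

*(b) For $t\le R$, the $P[w_\tau]$-size of $\{|x|\le t\}$ is at most $Ct^{1-b}$, with $C$ independent of $R,\tau,t$.*

*(c) Put $\rho=\max(|x|,\tau)$. On $\{|x|\le R\}$ we have $e^{-w_\tau}\le C'\rho$ and $|Lw_\tau|\le C'\rho^{-2}$, with $C'$ independent of $\tau$.*

*Proof.* We first smooth $|x|^{-s}$ while keeping it strictly superharmonic. Choose a function $m$ on $(0,\infty)$ with $m'>0$, with $m(t)=t^n$ near $0$, and with $m(t)=st^{n-2-s}$ for $t\ge1$. Put
$$
G(x)=\int_{|x|}^\infty m(t)\,t^{1-n}\,dt,\qquad G_\tau(x)=\tau^{-s}G(x/\tau).
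$$
Then $G=G(0)-|x|^2/2$ near $0$, and $G=|x|^{-s}$ for $|x|\geq1$. Also $\Delta_0G=-m'(|x|)|x|^{1-n}$ for $x\neq0$, so $\Delta_0G<0$ everywhere.

Below, $c$ and $C$ are positive constants independent of $R,\eta,\tau$, and $R,\eta\le1$. By scaling,
$$
G_\tau\geq c\rho^{-s},\qquad |\partial^iG_\tau|\le C\rho^{-s-i}\quad(i=0,1,2),\qquad -\Delta_0G_\tau\geq c\rho^{-s-2}.\tag{4}
$$
Since $L=\Delta_0+O(|x|)\partial^2+O(1)\partial$, we also have $|LG_\tau-\Delta_0G_\tau|\le C\rho^{-s-1}$.

Let $0\le\chi\le1$ be supported in $\{|x|<R\}$ and equal to $1$ on $\{|x|\le R/2\}$. Define
$$
u=1+\eta\chi G_\tau,\qquad w=w_\tau=s^{-1}\log u .
$$
Then (a) holds, and $e^w\le C/\rho$ on $\{|x|\le R\}$.

Consider first the region $\{|x|\le R/2\}$. The choice $s=q/b$ gives $bLw+q|dw|^2=(b/s)Lu/u$. So for small $R$, (2) and (4) yield
$$
\mathrm{Ric}(P[w])-\mathrm{Ric}(P)\ \ge\ \frac{\eta}{u}\Big(-\frac bsLG_\tau-C|dG_\tau|\Big)h\ \ge\ c\,\rho^{-2}\,\frac{\eta G_\tau}{u}\,h\ =\ c\,\rho^{-2}(1-u^{-1})\,h .
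$$
On the other hand,
$$
e^{2bw}-1=e^{2bw}(1-u^{-2b/s})\le C\rho^{-2b}(1-u^{-1}).
$$
Since $b<1$ and $\rho\le R$, for small $R$ we get
$$
\mathrm{Ric}(P[w])>\lambda h+|\lambda|(e^{2bw}-1)h\geq\lambda e^{2bw}h .
$$
This holds for every $\eta\in(0,1]$ and every $\tau<R/2$.

On $\{R/2\le|x|\le R\}$ the function $w$ does not depend on $\tau$, and it tends to $0$ in $C^2$ as $\eta\to0$. Fix $\eta$ so small that the strict curvature bound persists there.

For (b), the new metric is at most $C|x|^{-2b}|dx|^2$, and the weights have not increased. Integrating along rays and over the ball bounds the diameter by $Ct^{1-b}$ and the measure by $Ct^{n(1-b)}$.

For (c), on $\{|x|\le R/2\}$ the estimates (4) give $u\geq c\eta\rho^{-s}$ and $|\partial^iu|\le C\rho^{-i}u$ for $i=1,2$. On the remaining annulus $w$ does not depend on $\tau$. ∎

## 4. Pinching one sphere

Let $k\geq5$. Write $x=(y,z)\in\mathbb R^3\times\mathbb R^{k-3}$, and let
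$$
D=\{|y|\le1,\ z=0\},\qquad \Sigma=\partial D .
$$
In dimension $k$ consider the exponents
$$
(b,\alpha,\beta)=\Big(\frac1k,\ \alpha_0,\ 0\Big),\qquad \alpha_0=\frac{k-2}{2k}\ge\frac3{10}.\tag{5}
$$
They have $q=\alpha_0$ and $s=(k-2)/2$, so Lemma 3 applies to them.

Deforming the Euclidean pair $(|dx|^2,1)$ by $w=-\log|x|$ with these exponents gives the weighted cone
$$
Q=\big(|x|^{-2/k}|dx|^2,\ |x|^{\alpha_0}\big)\quad\text{on }\mathbb R^k\setminus\{0\}.
$$
By Lemma 2, its operator is $L=|x|^{2/k}\Delta_0$, and $\mathrm{Ric}(Q)=2\alpha_0|x|^{-2}|dx|^2-\alpha_0(d\log|x|)^2$. So, relative to the metric of $Q$,
$$
\mathrm{Ric}(Q)\geq\tfrac3{10}\Theta,\qquad\text{where }\Theta=|x|^{2/k-2}.\tag{6}
$$

**Proposition 4 (the model).** *There are a compact annulus $\Omega\subset\mathbb R^k\setminus\{0\}$ centred at $0$ with $\Sigma$ in its interior, a constant $\kappa>0$, and a family of pairs $Q_\tau$ on $\mathbb R^k\setminus\{0\}$ pinching $\Sigma$, such that $Q_\tau=Q$ outside $\Omega$ and $\mathrm{Ric}(Q_\tau)>\kappa$ on $\Omega$.*

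*Proof.* Put $r=|y|$ and $N=\{(r,z):r>0\}$, a half-space of dimension $n=k-2\geq3$. Then $\{y\neq0\}=N\times S^2$, and $\Sigma=\{o\}\times S^2$ for $o=(1,0)$. On $\{y\ne0\}$ the pair $Q$ is the lift of
$$
P=(h,f,a)=\big(|x|^{-2/k}(dr^2+|dz|^2),\ |x|^{\alpha_0},\ r|x|^{-1/k}\big).
$$
By (1) and (6),
$$
\mathrm{Ric}(P)\geq\tfrac3{10}\Theta h,\qquad a^{-2}-LA\geq\tfrac3{10}\Theta .
$$

**Step 1: making $\Sigma$ thin.** On $N$ define
$$
\ell=\log\frac{r}{1+|x|^2},\qquad
\omega=dA-dF-d\ell=\Big(\frac{2|x|^2}{1+|x|^2}-\frac12\Big)\,d\log|x| .
$$
The superlevel sets of $\ell$ are compact in $N$. In $\mathbb R^k$ we have $\Delta_0\log r=r^{-2}>0$ and $\Delta_0\log(1+|x|^2)\le2k|x|^{-2}$. Therefore
$$
L\ell\geq-2k\Theta,\qquad |\omega|_h^2\le4\Theta .
$$

Let $\theta=1/(20k)$. Fix a smooth convex function $\Psi$ with $\Psi(t)=0$ for $t\le-1$ and $\Psi(t)=\theta t$ for $t\ge1$. Then $\Psi\geq0$ and $0\le\Psi'\le\theta$. For $K\geq2$ put $v=\Psi(\ell+K)$, which has compact support in $N$.

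Deform $P$ by $v$ with the exponents $(0,-1,1)$, obtaining
$$
P^K=(h,\ e^{v}f,\ e^{-v}a).
$$
By Lemma 2 the operator $L$ is unchanged, and
$$
\begin{aligned}
\mathrm{Ric}(P^K)-\mathrm{Ric}(P)&=4\Psi'(1-\Psi')\,d\ell^2+4\Psi'\,d\ell\,\omega\\
&\geq2\Psi'\big((d\ell+\omega)^2-\omega^2\big)\ \geq\ -8\theta\,\Theta h\ \geq\ -\tfrac1{10}\Theta h .
\end{aligned}
$$
By convexity, $Lv\geq\Psi'L\ell\geq-\Theta/10$. So the fibre coefficient in (1) becomes
$$
e^{2v}a^{-2}-LA+Lv\geq\Theta/5 .
$$
Thus the lift of $P^K$ has $\mathrm{Ric}\geq\Theta/5$, for every $K$.

The set $N_0=\{\ell>-1\}$ is a precompact neighbourhood of $o$, and on it $v=\theta(\ell+K)$. So on $N_0$,
$$
P^K=(h,\ \delta^{-1}f',\ \delta a'),\qquad \delta=e^{-\theta K},
$$
where $P'=(h,f',a')=(h,e^{\theta\ell}f,e^{-\theta\ell}a)$ does not depend on $K$. Moreover $\mathrm{Ric}(P')\geq\Theta/5>\kappa_0$ on $N_0$, for some constant $\kappa_0>0$.

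**Step 2: pinching.** In dimension $n$ take the exponents
$$
(b,\alpha,\beta)=\Big(\frac3{n+1},\ \frac{n-2}{2(n+1)},\ \frac{n-2}{n+1}\Big).
$$
Since $n\geq3$, they satisfy
$$
b<1,\qquad b+\beta=1,\qquad s=(n-2)\,\frac{5n+8}{6n+6}<n-2 .
$$
Apply Lemma 3 to $P'$ on $N_0$, with lower bound $\kappa_0$, in normal coordinates $\xi$ centred at $o$. We obtain triples $(h_\tau,f_\tau,a_\tau)=P'[w_\tau]$ with $\mathrm{Ric}>\kappa_0$, equal to $P'$ outside a ball $\{|\xi|\le R\}\subset N_0$. They do not depend on $K$.

Let $L_\tau$ be the operator of $P'[w_\tau]$. We have $a_\tau\le a'$, and since $b+\beta=1$, Lemma 2 gives
$$
a_\tau^2\,L_\tau\log a_\tau=(a')^2e^{-2w_\tau}\,(L\log a'-\beta Lw_\tau).
$$
By Lemma 3(c), this is bounded on the ball, uniformly in $\tau$. By Lemma 1 we can now fix $K$ so large that the lift of $(h_\tau,\delta^{-1}f_\tau,\delta a_\tau)$ has $\mathrm{Ric}>\kappa_0$ over the ball, for all $\tau$.

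Replace $P^K$ by this triple on the ball, and let $Q_\tau$ be the lift of the result. It equals $Q$ outside the compact set $\operatorname{supp}v\times S^2$, so it extends by $Q$ to $\mathbb R^k\setminus\{0\}$. Let $\Omega$ be an annulus with this compact set in its interior, and put $\kappa=\min(\kappa_0,\min_\Omega\Theta/6)$.

Finally let $T_\tau=\{|\xi|\le\tau\}\times S^2$, and let $\sigma\le\tau$. By Lemma 3(a), $Q_\sigma=Q_\tau$ outside $T_\tau$. By (b), the base of $T_\tau$ has size $O(\tau^{1-b})$. By (c), its fibres have radius $\delta a_\sigma=O(\tau^\beta)$. Both bounds are uniform in $\sigma$, so the family pinches $\Sigma$. ∎

**Proposition 5 (implanting the model).** *Let $P=(h,f)$ be a pair with $\mathrm{Ric}(P)>\lambda$ on a manifold $M$ of dimension $k\geq5$, not necessarily complete, and let $\epsilon>0$. There are a closed ball $B\subset M$, a smoothly embedded closed 3-disc $D\subset\operatorname{int}B$, and a family of pairs $P_\tau$ pinching $\Sigma=\partial D$, such that*
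$$
\mathrm{Ric}(P_\tau)>\lambda,\qquad P_\tau=P\text{ outside }B,\qquad |B|_P+|B|_{P_\tau}\le\epsilon .
$$
*There is also a smooth map $\phi:M\to S^3$, constant outside $B$ and constant near $\Sigma$, that induces a map of degree $\pm1$ on $D/\Sigma\cong S^3$.*

*Proof.* Apply Lemma 3 at any point $p$, with the exponents (5). By (b) we may take $R$ so small that $B=\{|x|\le R\}$ has size at most $\epsilon/4$ for $P$ and for every $P[w_\tau]$.

For small $t>0$ let $(h^t,f^t)=P[w_{t^2}]$, and use the coordinates $x'=x/t$. Put
$$
c_t=t^2\,(\eta^{1/s}/t)^{2/k},\qquad c_t'=f(p)\,(\eta^{1/s}/t)^{-\alpha_0}.
$$
Both constants tend to $0$ as $t\to0$. By Lemma 3(a), $t\eta^{-1/s}\exp(w_{t^2})\to|x'|^{-1}$ smoothly on compact subsets of $\mathbb R^k\setminus\{0\}$. Also $t^{-2}h\to|dx'|^2$ and $f\to f(p)$ in these coordinates. Hence
$$
Q^t:=(h^t/c_t,\ f^t/c'_t)\longrightarrow Q\quad\text{in }C^\infty_{\rm loc}(\mathbb R^k\setminus\{0\}).
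$$

Let $0\le\zeta\le1$ equal $1$ near $\Omega$ and be supported in the interior of a larger compact annulus $\Omega'\subset\mathbb R^k\setminus\{0\}$. On $\Omega'$ consider the pair
$$
\zeta Q_\tau+(1-\zeta)Q^t ,
$$
formed entry by entry. Near $\Omega$ it equals $Q_\tau$. On $\Omega'\setminus\Omega$ it does not depend on $\tau$, and it converges smoothly to $Q$ as $t\to0$. So for all small $t$ and $\tau$ it satisfies $\mathrm{Ric}>\kappa'$, with a fixed $\kappa'>0$. Since $Q_\tau$ pinches $\Sigma$, (3) shows that the size of $\Omega'$ is bounded uniformly in small $t$ and $\tau$.

Multiply the two entries of this pair by $c_t$ and $c_t'$. The result agrees with $(h^t,f^t)$ near $\partial\Omega'$. Extend it by $(h^t,f^t)$ to a pair $P_\tau$ on $M$.

Outside $\Omega'$ we have $\mathrm{Ric}(P_\tau)>\lambda$, and on $\Omega'$ we have $\mathrm{Ric}(P_\tau)>\kappa'/c_t$. As $t\to0$, the size of $\Omega'$ tends to $0$ both for $(h^t,f^t)$ and for $P_\tau$, uniformly in small $\tau$. Using (3) inside $B$, fix $t$ so small that
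$$
\kappa'/c_t>\lambda,\qquad |B|_{P_\tau}\le\epsilon/2,\qquad \{|x'|\le2\}\subset B .
$$
Let $D$ and $\Sigma$ be the standard disc and sphere in the coordinates $x'=(y,z)$. Then $P_\tau$ pinches $\Sigma$.

To define $\phi$, let $\gamma$ be a smooth nondecreasing function of the Euclidean distance from $x'$ to $\Sigma$, equal to $0$ near $\Sigma$ and to $\pi$ at distance at least $1/2$. Put
$$
\phi=\big(\sin\gamma\cdot y/|y|,\ \cos\gamma\big)\in S^3\subset\mathbb R^4,
$$
extended by the constant $(0,-1)$. On $D$ the distance to $\Sigma$ is $1-|y|$, so the induced map $D/\Sigma\to S^3$ has degree $\pm1$. ∎

## 5. Proof of the theorem

### The induction

Let $O_1,O_2,\dots$ list a countable base of nonempty open subsets of $X$, each occurring infinitely often. We construct disjoint discs $D_j\subset O_j$, with boundaries $\Sigma_j$, and families of pairs $P_{j,\tau}$ on $X$ such that:

- $\mathrm{Ric}(P_{j,\tau})>\lambda$;
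- $P_{j,\tau}=(h,1)$ outside a compact set;
- the family $P_{j,\tau}$ pinches $\Sigma_1,\dots,\Sigma_j$.

We also construct maps $\phi_j:X\to S^3\subset\mathbb R^4$ and constants $\Lambda_j\geq1$. Start with $P_{0,\tau}=(h,1)$.

At stage $j$, choose $p_j\in O_j\setminus\bigcup_{i<j}D_i$. Near $p_j$ the pair $P_{j-1,\tau}$ is independent of $\tau$ for small $\tau$. Let $W_j$ be the open geodesic ball of radius $2r_j$ about $p_j$ for this fixed metric. Take $r_j\le2^{-j}$ so small that $\mathrm{vol}_h(W_j)\le2^{-j}$, and that $\overline W_j$ is a compact subset both of that neighbourhood and of $O_j\setminus\bigcup_{i<j}D_i$. Set
$$
\epsilon_j=2^{-j}\min\Big\{\epsilon,\ r_j,\ \frac1{4\Lambda_1},\dots,\frac1{4\Lambda_{j-1}}\Big\}.
$$

Apply Proposition 5, with tolerance $\epsilon_j$, in the concentric ball of radius $r_j$. This gives $B_j$, $D_j$ and $\phi_j$. We extend $\phi_j$ to $X$ by its constant value outside $B_j$. For small $\tau$, let $P_{j,\tau}$ be the new family on $B_j$ and $P_{j-1,\tau}$ elsewhere. The three conditions hold, and (3) gives
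$$
\|P_{j,\tau}-P_{j-1,\tau}\|\le\epsilon_j .\tag{7}
$$
The support of $d\phi_j$ is compact and misses $\Sigma_1,\dots,\Sigma_j$, so on it $P_{j,\tau}$ is independent of $\tau$ for small $\tau$. We may therefore choose $\Lambda_j\geq1$ such that $\phi_j$ is $\Lambda_j$-Lipschitz for all these metrics. This completes stage $j$.

### The limit space, and proof of (i) and (iii)

A pinching family is Cauchy for $\|\cdot\|$. So as $\tau\to0$, the distance functions of $P_{j,\tau}$ converge uniformly to a continuous pseudometric $d_j$ on $X$, and the measures converge in total variation to a measure $\mu_j\ll\mathrm{vol}_h$. Each of $\Sigma_1,\dots,\Sigma_j$ has $d_j$-diameter zero. Away from these spheres, $d_j$ and $\mu_j$ are locally the distance and the measure of a smooth pair.

By (7), $d_j\to d$ uniformly and $\mu_j\to\mu$ in total variation, with
$$
\sup|d-d_h|\le\epsilon,\qquad \sup|d-d_j|\le\frac1{4\Lambda_j}\quad(j\geq1).\tag{8}
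$$
Let $(X_\epsilon,d_\epsilon)$ be the metric quotient of $(X,d)$. The projection $\Pi:X\to X_\epsilon$ is continuous and onto, and it maps each $\Sigma_j$ to a point. The first estimate in (8) gives (i). It also shows that closed bounded subsets of $X_\epsilon$ have compact preimages. They are therefore compact, and $X_\epsilon$ is complete.

Choose $\tau_j$ so that the distance function and the measure of $(h_j,f_j):=P_{j,\tau_j}$ are within $1/j$ of $d_j$ and $\mu_j$. The triple $(h_j,1,f_j)$ has $\mathrm{Ric}>\lambda$, and it equals $(h,1,1)$ outside a compact set. By Lemma 1, for small $\delta_j>0$ the complete metric
$$
g_j=h_j+\delta_j^2f_j^2g_{S^2}\quad\text{on }X\times S^2
$$
has $\mathrm{Ric}_{g_j}>\lambda$. We also require $\delta_j\max f_j\le1/j$. Then the maps $X\times S^2\to X\to X_\epsilon$ are onto and their distortions tend to $0$. This proves (iii).

These maps push $(4\pi\delta_j^2)^{-1}\mathrm{vol}_{g_j}$ forward to $\Pi_*(f_j^2\mathrm{vol}_{h_j})$, which converges to $\nu=\Pi_*\mu$.

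### Proof of (iv)

The map $\Pi$ induces maps $\sigma_j:S^3\cong D_j/\Sigma_j\to X_\epsilon$. We show that their homology classes are linearly independent.

Following McShane's extension formula [M], define $\psi_j:X\to\mathbb R^4$ by
$$
\psi_j^m(x)=\inf_{y\in X}\big(\phi_j^m(y)+\Lambda_j\,d(x,y)\big),\qquad m=1,\dots,4 .
$$
This map is Lipschitz for $d$, so it descends to a continuous map on $X_\epsilon$. Since $\phi_j$ is $\Lambda_j$-Lipschitz for $d_j$, (8) gives $\phi_j^m-\frac14\le\psi_j^m\le\phi_j^m$. Hence $|\psi_j-\phi_j|\le\frac12$, and we obtain a continuous map
$$
\psi_j:X_\epsilon\to\mathbb R^4\setminus\{0\}\simeq S^3 .
$$

For $i\le j$, both $\phi_j$ and $\psi_j$ are constant on $\Sigma_i$. The straight-line homotopy between them avoids $0$ and descends to $D_i/\Sigma_i$. So $\psi_j\circ\sigma_j$ has degree $\pm1$. For $i<j$, the map $\psi_j\circ\sigma_i$ has degree $0$, because $\phi_j$ is constant on $D_i$. Applying $(\psi_j)_*$ to a relation $\sum_{i\le j}n_i[\sigma_i]=0$ therefore gives $n_j=0$. This proves independence.

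If $U\subset X_\epsilon$ is nonempty and open, then $\Pi^{-1}(U)\supset O_j\supset D_j$ for infinitely many $j$. So infinitely many $\sigma_j$ map into $U$. If $U$ were a manifold, it would contain a nonempty contractible open subset, which contradicts the same conclusion for that subset. This proves (iv).

### Proof of (ii)

We claim that
$$
|d_i(x,y)-d_{i-1}(x,y)|\le2^{-i}d_{i-1}(x,y)\qquad\text{for }x\notin W_i,\ y\in X.\tag{9}
$$
It suffices to prove this for the metrics of $P_{i,\tau}$ and $P_{i-1,\tau}$ and let $\tau\to0$. These metrics agree outside $B_i$, and in either one a curve from $x$ to $B_i$ has length at least $r_i$. So if the old distance from $x$ to $y$ is less than $r_i$, the new distance equals it. Otherwise (7) bounds the change by $\epsilon_i\le2^{-i}r_i$, which is at most $2^{-i}$ times the old distance. This proves (9).

By (9), $d$ and $d_j$ are bi-Lipschitz equivalent on the closed set $E_j=X\setminus\bigcup_{i>j}W_i$. Cover $X\setminus(\Sigma_1\cup\dots\cup\Sigma_j)$ by countably many closed coordinate balls on which $d_j$ is bi-Lipschitz equivalent to the Euclidean distance, and intersect them with $E_j$. Doing this for all $j$ gives countably many compact sets $Y_m$, on each of which $d$ is bi-Lipschitz equivalent to the Euclidean distance of a chart. They cover the complement of
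$$
Z=\bigcup_j\Sigma_j\ \cup\ \bigcap_j\bigcup_{i>j}W_i .
$$
Each $\Pi(\Sigma_j)$ is a point, and
$$
\operatorname{diam}\Pi(W_i)\le4r_i+\sum_{l\geq i}\epsilon_l\le6\cdot2^{-i}.
$$
So $\Pi(Z)$ has Hausdorff dimension zero, and the sets $\Pi(Y_m)$ cover its complement. This proves (ii).

It remains to verify the claim about the limit measure. Since $\sum_i\mathrm{vol}_h(W_i)<\infty$, we have $\mathrm{vol}_h(Z)=0$. Also $\mu\ll\mathrm{vol}_h$, and on $E_j$ the measure $\mu$ equals $\mu_j$, whose density is positive almost everywhere. So $\mu$ is equivalent to $\mathrm{vol}_h$. In particular $\nu$ has full support, and it is the renormalized limit measure up to a constant factor. If $E\subset X_\epsilon$ is a Borel set with $\mathcal H^k(E)=0$, then $\Pi^{-1}(E)$ meets every $Y_m$ in a $\mathrm{vol}_h$-null set. Hence $\nu(E)=0$, that is, $\nu\ll\mathcal H^k$. ∎
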